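# Lifetime and emission rate of solitons in spin-orbit-coupled Bose-Einstein condensates with rapidly modulated Raman frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright solitons of a quasi-one-dimensional attractive condensate with spin-orbit coupling (SOC) are studied under a periodic Raman modulation of high frequency $\omega$, using the full time-dependent Gross-Pitaevskii (GP) system. We prove that a dressed soliton, close to the ground states of the averaged system, survives for times $\exp(c\sqrt\omega)$. This holds for every SOC strength, atom number, set of attractive interactions and continuous waveform, with no assumption on the shape or the linear spectrum of the soliton. For equal interactions, at a drive amplitude that cancels the averaged SOC, we also determine the loss of atoms. A soliton of norm $N$ emits at the rate $\Gamma=2\pi^2k_L^2J_1^2(\chi)\sqrt{2\omega}\exp(-2\pi\sqrt{2\omega}/N)$, where $k_L$ is the SOC strength and $\chi$ is the modulation index. This rate is invisible at every finite order of averaging, and it shows that $\sqrt\omega$ is the true scale of the exponent.

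## I. INTRODUCTION

Raman-induced SOC [1] supports several kinds of bright solitons in attractive Bose-Einstein condensates (BEC), including regular and striped ones [2]. A rapid modulation of the Raman frequency multiplies the SOC strength by a Bessel function, as proposed in Ref. [3] and observed in Ref. [4]. Abdullaev, Brtka, Gammal and Tomio [5] applied this technique to solitons. They obtained soliton solutions of the averaged GP equations and compared them with simulations over a few time units. From this comparison they inferred an empirical lower limit on the modulation frequency. Optical lattices were added in Refs. [6,7], and golden-rule estimates of heating in a driven condensate were given in Ref. [8]. These works do not establish how long a driven soliton lives or how fast it loses atoms.

General averaging theory does not answer these questions either. Neishtadt's exponential estimates [9] were extended to Hamiltonian partial differential equations by Matthies and Scheel [10]. For Schrödinger equations with analytic data their remainder is of order $\exp(-c\omega^{1/3})$, and it is useful only while the solution stays bounded in an analytic norm. That boundedness is the main difficulty at long times, because a drive can amplify pairs of fast atoms [11]. Long-time results are available for solitons in weak static potentials [12]. Radiation from periodically managed optical solitons has been computed by perturbation theory [13].

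Our purpose is to answer both questions for the model of Ref. [5]. Theorem 1 gives persistence for times $\exp(c\sqrt\omega)$. Theorem 2 gives the emission rate, including its prefactor, for actual solutions of the nonlinear equation. To our knowledge, neither result was known.

We adapt several classical tools. Slow atoms are controlled by minimizing Poincaré's generating function [14] of a truncated period map. Fast atoms are controlled by a local smoothing estimate of Kato and Doi type [15], which expresses that they leave the soliton before they can be amplified. The emission amplitude comes from a Volterra equation in momentum space, an idea used formally by Akylas and Yang [16] for solitary waves with tails.

Section II presents the model and the averaged solitons. Section III treats the lifetime and Section IV the emission. Section V gives our conclusions and the limits of the results.

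## II. MODEL FORMALISM

In the dimensionless units of Ref. [5], without an axial trap, the spinor $\psi=(u,v)^T$ obeys

$$
i\partial_t\psi=\Big[\tfrac12D^2+k_L\sigma_zD+\Omega(t)\sigma_x\Big]\psi-\nabla W(\psi),\qquad
W=\tfrac14\big(|u|^4+\gamma|v|^4+2\beta|u|^2|v|^2\big). \tag{1}
$$

Here $D=-i\partial_x$, $\beta\ge0$ and $\gamma>0$. Gradients refer to the real scalar product $(f,g)=\mathrm{Re}\int f^\dagger g\,dx$, whose norm is $\|\cdot\|$. We write $\hat f(k)=\int e^{-ikx}f\,dx$ and $\langle k\rangle=(1+k^2)^{1/2}$.

The Raman frequency has period $\tau=2\pi/\omega$ and the form

$$
\Omega(t)=\Omega_0+\omega q'(\omega t),\qquad q\in C^1(\mathbb R),\qquad q(\theta+2\pi)-q(\theta)\in\pi\mathbb Z. \tag{2}
$$

The drive $\Omega_0+\Omega_1\cos\omega t$ corresponds to $q=\frac\chi2\sin\theta$ with $\chi=2\Omega_1/\omega$. As in Refs. [3,5], we pass to $\Phi=e^{iq(\omega t)\sigma_x}\psi$, which satisfies

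$$
i\partial_t\Phi=h\Phi-\nabla W_{\omega t}(\Phi),\qquad h=\tfrac12D^2+k_LS(\omega t)D+\Omega_0\sigma_x. \tag{3}
$$

Both $S(\theta)=\sigma_z\cos2q+\sigma_y\sin2q$ and $W_\theta(\Phi)=W(e^{-iq(\theta)\sigma_x}\Phi)$ are $2\pi$-periodic. We usually omit the subscript on $W$. The linear flow is unitary on the algebra $H^1$, so a solution exists as long as its $H^1$ norm stays finite.

All parameters other than $\omega$ are fixed, and $o(1)$ refers to $\omega\to\infty$. Constants are independent of $\omega$ and of time.

### A. Linear spectrum and resonant momenta

At large momentum the linear energy is close to $k^2/2$. One quantum of the drive can therefore lift one atom to $|k|\simeq\sqrt{2\omega}$, or two atoms to $|k|\simeq\sqrt\omega$. We place a cutoff below both values,

$$
\Lambda=\sqrt{a\omega},
$$

where $a>0$ is a small constant. Let $\Pi$ be the projection onto $|k|\le\Lambda$, and let $X=\Pi L^2$.

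### B. Solitons of the averaged system

The Hamiltonian of Eq. (3) is $H_\theta(\varphi)=\frac12(\varphi,h\varphi)-\int W_\theta(\varphi)\,dx$. Its mean over $\theta$, denoted by $\mathcal E$, generates the averaged GP equations. Let $\mathcal E_N$ be the infimum of $\mathcal E$ at $\|\varphi\|^2=N$, and let $\mathcal G_N$ be the set of minimizers.

**Lemma 1.** *The set $\mathcal G_N$ is not empty, and every minimizing sequence approaches it in $H^1$.*

*Proof.* We use concentration-compactness [17]. On sets of bounded norm, the Gagliardo-Nirenberg inequality gives

$$
\mathcal E\ge\tfrac18\|\varphi_x\|^2-C. \tag{4}
$$

Let $e_0$ be the bottom of the averaged linear spectrum, and put $j(N)=\mathcal E_N-e_0N/2$. A packet at the band minimum, with a real envelope of width $1/\epsilon$, has excess linear energy $O(\epsilon^2)$ and interaction energy of order $-\epsilon$. Hence $j(N)<0$. Multiplying a trial function by a constant gives $j(n)\ge(n/N)^2j(N)$ for $n\le N$.

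A minimizing sequence has $L^4$ norm bounded below. After translations, a subsequence therefore has a weak limit of squared norm $n>0$. The Brezis-Lieb splitting gives

$$
j(N)\ge\big[(n/N)^2+(1-n/N)^2\big]j(N),
$$

which forces $n=N$. Convergence in $L^2$ and of the energy then implies convergence in $H^1$. ∎

## III. HIGH-FREQUENCY MODULATION AND LONG-LIVED SOLITONS

**Theorem 1.** *Fix $k_L,\Omega_0\in\mathbb R$, $\beta\ge0$, $\gamma>0$, $N>0$ and a waveform $q$. There is $c>0$ such that, for every sufficiently large $\omega$, there exist a real number $\mu$ and a $\tau$-periodic profile $U(t)$ with the following properties.*

*(i) $\|U(t)\|^2=N+O(1/\omega)$ and $\sup_t\mathrm{dist}_{H^1}(U(t),\mathcal G_N)=o(1)$.*

*(ii) Let $\Phi$ solve Eq. (3), and put $\varepsilon=\|\Phi(0)-U(0)\|_{H^1}+e^{-c\sqrt\omega}$. If $T\ge1$ and $(\omega T)^{12}\varepsilon\le1$, then*

$$
\|\Phi(t)-e^{i\mu t}U(t)\|_{H^1}\le(\omega T)^6\varepsilon\qquad(0\le t\le T). \tag{5}
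$$

In particular, an initial error of at most $e^{-c\sqrt\omega}$ stays below $e^{-c\sqrt\omega/2}$ until the time $e^{c\sqrt\omega/13}$. No frequencies are excluded. The ground states may be regular or striped, and they may be degenerate or nonunique.

The theorem also covers resonant driving. For $q=\frac n2\theta+\frac\chi2\sin\theta$, the mean Raman frequency is $n\omega/2+\Omega_0$ and the averaged SOC is $(-1)^nk_LJ_n(\chi)$. The case $n=1$ is the resonance at twice the mean Raman frequency seen in Ref. [5].

### A. The dressed soliton

In this subsection the constants do not depend on $a$. On $X$ consider the Hamiltonian

$$
\mathcal K_t(\varphi)=H_{\omega t}(\varphi)+\tfrac14\Lambda^2(\|\varphi\|^2-N)^2 .
$$

Its flow is

$$
i\varphi_t=(h+\mu)\varphi-\Pi\nabla W(\varphi),\qquad \mu=\Lambda^2(\|\varphi\|^2-N), \tag{6}
$$

and it conserves $\|\varphi\|$, hence also $\mu$.

On $X$ we have $\|\varphi\|_\infty^2\le\Lambda\|\varphi\|^2$. The vector field and its derivative are therefore bounded by $C\Lambda^2$ for $\|\varphi\|^2\le4N$. Since $\tau\Lambda^2=2\pi a$, the period map $\mathcal F$ differs from the identity by at most $Ca$ in $C^1$. For small $a$, the midpoint $m=(\varphi+\mathcal F\varphi)/2$ is thus a coordinate on the ball $\|m\|^2\le2N$.

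For the trajectory with $\varphi(0)=\varphi$, define

$$
G(m)=\int_0^\tau\Big[\mathcal K_t(\varphi(t))-\tfrac12\big(i\varphi_t,\varphi(t)-m\big)\Big]dt .
$$

Varying the trajectory and integrating by parts, the interior terms cancel by Eq. (6). The remaining terms give

$$
\nabla G(m)=i\Delta,\qquad \Delta=\mathcal F\varphi-\varphi. \tag{7}
$$

During one period the $H^2$ norm grows by at most a factor $e^{C\tau\Lambda}\le2$. Hence $\|\varphi_t\|$ and $\|\nabla H\|$ are bounded by $C(1+\|\varphi\|_{H^2}+|\mu|)$. Replacing $\varphi(t)$ by $\varphi$ in $G$, we obtain

$$
\Big|\frac G\tau-\mathcal E(\varphi)-\frac{\mu^2}{4\Lambda^2}\Big|
\le C\tau\big(1+\|\varphi\|_{H^2}^2+\mu^2\big)
\le Ca\Big(1+\|\varphi_x\|^2+\frac{\mu^2}{\Lambda^2}\Big). \tag{8}
$$

Fix $a$ small enough that Eqs. (4) and (8) imply

$$
G/\tau\ge\tfrac1{16}\big(\|\varphi_x\|^2+\mu^2/\Lambda^2\big)-C .
$$

Ground states are smooth by their Euler-Lagrange equation. Using the normalized projection of one as a trial function gives $\inf G/\tau\le\mathcal E_N+O(1/\omega)$.

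We now use Stegall's variational principle [18]. A continuous function that is bounded below on a closed ball of a Hilbert space attains its minimum after the addition of a suitable, arbitrarily small linear functional. Choose this functional with norm at most $e^{-\omega}$.

At the resulting minimum, $\|\varphi\|_{H^1}\le C$ and $|\mu|\le C\Lambda$. Thus $\|m\|^2\le\|\varphi\|^2=N+O(1/\Lambda)$, so the minimum is interior. It follows that

$$
\|\Delta\|\le e^{-\omega},\qquad \mathcal B:=\nabla^2G\ge0,\qquad\|\mathcal B\|\le Ca. \tag{9}
$$

Integrate Eq. (6) over one period and pair it with $\varphi(0)$. Since $(\varphi(t),\varphi(0))\ge N/2$, this gives $|\mu|\le C$. Therefore $\|\varphi\|^2=N+O(1/\omega)$.

The positivity in Eq. (9) controls perturbations in $X$. Let $v_{j+1}=(d\mathcal F)v_j$. Differentiating Eq. (7) gives

$$
i(v_{j+1}-v_j)=\tfrac12\mathcal B(v_{j+1}+v_j).
$$

Pairing with $v_{j+1}-v_j$ shows that $(v_j,\mathcal Bv_j)$ is constant. Because $\mathcal B\ge0$,

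$$
\|\mathcal Bv_j\|^2\le\|\mathcal B\|\,(v_0,\mathcal Bv_0)\le\|\mathcal B\|^2\|v_0\|^2 .
$$

Hence $\|v_j\|\le(1+j)\|v_0\|$. With $\varphi(t)$ repeated periodically, the linearized equation

$$
iv_t=(h+\mu)v-\Pi\nabla^2W(\varphi)v+2\Lambda^2(\varphi,v)\varphi \tag{10}
$$

therefore has a propagator of norm at most $C(1+\omega|t-s|)$. This step does not require any knowledge of the kernel of $\mathcal B$.

### B. Momentum tails of the profile

For $K\le|k|\le\Lambda$, with $K$ a large constant, the one-period propagator of $h+\mu$ is $e^{-i\tau k^2/2}[1+O(\tau|k|)]$. Since $\tau k^2/2\le\pi a<1$, the inverse of its difference from the identity is bounded by $C/(\tau k^2)$. Duhamel's formula gives

$$
|\hat\varphi(t,k)|\le\frac C{\tau k^2}\Big(\int_0^\tau|\widehat{\nabla W(\varphi)}(s,k)|\,ds+|\hat\Delta(k)|\Big).
$$

Put $Z(y)=\sup_t\|e^{y|D|}\varphi(t)\|_{H^1}$. This function is continuous, and the weighted norm is an algebra norm uniformly in $y\ge0$. For $y\le1$ we find

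$$
Z(y)\le C_1e^{yK}+CK^{-2}\big(Z(y)^3+1\big),\qquad Z(0)\le C_1,
$$

with $C_1\ge1$. Fix $K$ large. By continuity, $Z(y)\le4C_1$ for $y\le4\nu$, where $\nu=1/(4K)$.

Define $U(t)=\varphi(t)-(t/\tau)\Delta$ on $[0,\tau]$ and extend it periodically. Then $e^{3\nu|D|}U$ and $e^{3\nu|D|}U_t$ are bounded in $L^2$. Moreover,

$$
R_U:=iU_t-(h+\mu)U+\nabla W(U)\qquad\text{satisfies}\qquad\|R_U\|_{H^1}\le Ce^{-\nu\Lambda}. \tag{11}
$$

The $H^2$ norm of $\varphi$ is now bounded, so the first inequality in Eq. (8) gives $\mathcal E(\varphi)\le\mathcal E_N+O(1/\omega)$. Also $\|U(t)-\varphi(0)\|_{H^1}=O(\tau)$. Lemma 1 then proves part (i).

### C. Escape of fast atoms

Let $V=\nabla^2W(U)$. It acts as $Vr=V_1r+V_2\bar r$, with matrices $V_j$ quadratic in $U$ and $\bar U$. We first construct a weight that dominates them. Put

$$
U^\sharp(x)=\sup\{|U(t,z)|:\ t\in\mathbb R,\ |\mathrm{Re}\,z-x|\le1,\ |\mathrm{Im}\,z|\le\nu\}.
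$$

We have $\sup_t|U|\le|U(0)|+\int_0^\tau|U_t|\,dt$. Together with the mean-value inequality for analytic functions, this gives $\|U^\sharp\|\le C$. Define

$$
g=U^\sharp*\langle x\rangle^{-2}*\frac{1-\cos x}{x^2}.
$$

The function $g$ is positive, its norm is bounded above and below, and $\hat g$ is supported in $[-1,1]$. The convolution of the last two factors is comparable to $\langle x\rangle^{-2}$. Consequently,

$$
g(x)\le C\langle x-x'\rangle^2g(x'),\qquad |V_j(t,x+iy)|\le Cg(x)^2\quad(|y|\le\nu). \tag{12}
$$

**Lemma 2.** *If $ir_t=(h+\mu)r-Vr+f+F$ on $[0,T]$, then*

$$
\sup_t\|(1-\Pi)r\|\le C\Big[\|r(0)\|+\int_0^T\!\|f\|\,dt+\Big(\frac1\Lambda\int_0^T\!\|F/g\|^2dt\Big)^{1/2}+Te^{-\nu\Lambda/2}\sup_t\|r\|\Big]. \tag{13}
$$

*Proof.* Let $\vartheta_+(k)$ be a fixed smooth step, translated so that it rises from 0 to 1 on $[\Lambda/2,\Lambda/2+1]$. Put $\vartheta_-(k)=\vartheta_+(-k)$ and $\vartheta=\vartheta_++\vartheta_-$.

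The operators $\vartheta_\pm(D)$ are bounded on $L^2$, and their kernels decay rapidly away from the diagonal, uniformly in $\Lambda$. By Eq. (12), they are uniformly bounded on $L^2(g^{-2}dx)$.

Consider first

$$
iz_t=(h+\mu)z+\vartheta(D)(F+f-Vz), \tag{14}
$$

where $z=z_++z_-$ and $z_\pm$ has momenta in $\pm[\Lambda/2,\infty)$. Set $\zeta(x)=\|g\|^{-2}\int_{-\infty}^xg^2$ and

$$
\mathcal M=\int\big[(2-\zeta)|z_+|^2+(1+\zeta)|z_-|^2\big]dx .
$$

This quantity is comparable to $\|z\|^2$. The particle current of $h$ is $\mathrm{Re}\,z^\dagger Dz+k_Lz^\dagger Sz$. Because $g$ is real and $\hat g$ is supported in $[-1,1]$,

$$
\pm\mathrm{Re}\int g^2z_\pm^\dagger Dz_\pm\,dx=\pm\big(gz_\pm,D(gz_\pm)\big)\ge(\Lambda/2-1)\|gz_\pm\|^2 .
$$

Put $b^2=\|gz_+\|^2+\|gz_-\|^2$. The continuity equation and the weighted bound on $\vartheta_\pm(D)$ give

$$
\dot{\mathcal M}\le-C^{-1}\Lambda b^2+Cb\big(b+\|F/g\|\big)+C\|f\|\mathcal M^{1/2}
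\le C\Lambda^{-1}\|F/g\|^2+C\|f\|\mathcal M^{1/2}
$$

for large $\Lambda$. Thus $\sup\|z\|$ is bounded by the first three terms of Eq. (13), with $z(0)$ in place of $r(0)$.

Only the pointwise bound $|Vz|\le Cg^2|z|$ was used. The pair $(e^{\nu D}z,e^{-\nu D}z)$ satisfies a closed system of the same form, with coefficients $V_j(t,x\mp i\nu)$. By Eq. (12), the estimate also holds for this pair.

Now $\vartheta(D)r$ solves Eq. (14) with the additional force $-V(1-\vartheta(D))r$. Split it into the response to this force, with zero initial data, and the remainder. The remainder has just been estimated.

After multiplication by $e^{\pm\nu D}$, the additional force has norm at most $Ce^{\nu\Lambda/2}\|r\|$. The part of its response with $|k|>\Lambda$ is therefore at most $Ce^{-\nu\Lambda}e^{\nu\Lambda/2}T\sup\|r\|$. Since $(1-\Pi)r=(1-\Pi)\vartheta(D)r$, Eq. (13) follows. ∎

### D. Evolution over exponentially long times

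**Lemma 3.** *If $ir_t=(h+\mu)r-Vr+f$ and $1\le T\le e^{\nu\Lambda/8}$, then*

$$
\sup_{[0,T]}\|r\|_{H^1}\le C\omega^4T^5\Big(\|r(0)\|_{H^1}+\int_0^T\|f\|_{H^1}\,dt\Big). \tag{15}
$$

*Proof.* Put $\rho_0=\sup\|r\|$ and

$$
\varepsilon_0=\|r(0)\|+\int_0^T\|f\|\,dt+Te^{-\nu\Lambda/2}\rho_0 .
$$

Lemma 2 gives $\|(1-\Pi)r\|\le C\varepsilon_0$. Phase invariance gives $V(iU)=i\nabla W(U)$, and hence

$$
\Big|\frac d{dt}(U,r)\Big|\le\|R_U\|\,\|r\|+C\|f\| .
$$

Therefore $|(U,r)|\le C\varepsilon_0$ as well.

The function $\Pi r$ solves Eq. (10) with the force

$$
\Pi f-\Pi V(1-\Pi)r-2\Lambda^2(U,r)U+O(e^{-\omega/2}\rho_0).
$$

The time integral of its norm is at most $C\omega T\varepsilon_0$. The propagator bound for Eq. (10) yields $\rho_0\le C\omega^2T^2\varepsilon_0$. Since $\omega^2T^3e^{-\nu\Lambda/2}=o(1)$, the term containing $\rho_0$ can be absorbed.

Finally, $r_x$ solves the same equation with force $f_x-V_xr$. Applying the $L^2$ estimate again gives Eq. (15). ∎

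To prove part (ii), choose $c\le\nu\sqrt a/2$ and put $r=e^{-i\mu t}\Phi-U$. While $\|r\|_{H^1}\le1$, Lemma 3 applies with $\|f\|_{H^1}\le C(e^{-\nu\Lambda}+\|r\|_{H^1}^2)$. Thus $\rho=\sup\|r\|_{H^1}$ obeys

$$
\rho\le C\omega^4T^6(\varepsilon+\rho^2).
$$

As long as Eq. (5) holds, we have $\rho^2\le\varepsilon$. The last inequality then improves Eq. (5) by a factor $O(\omega^{-2})$. By continuity, Eq. (5) holds up to time $T$. This proves Theorem 1. ∎

## IV. EMISSION OF ATOMS BEYOND THE AVERAGED EQUATIONS

We now take $\beta=\gamma=1$, $k_L\ne0$, $\Omega_0>0$ and the sinusoidal drive with $J_0(\chi)=0$. This is the configuration of Fig. 19 of Ref. [5]. The averaged SOC vanishes, while $J_1(\chi)\neq0$. Define the number of emitted atoms and the rate

$$
N_{\rm out}(t)=\frac1{2\pi}\int_{|k|>\sqrt{2\omega}-1}|\hat\psi(k,t)|^2dk,\qquad
\Gamma=2\pi^2k_L^2J_1^2(\chi)\sqrt{2\omega}\;e^{-2\pi\sqrt{2\omega}/N}. \tag{16}
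$$

**Theorem 2.** *For sufficiently small $c>0$ and large $\omega$, there is a periodic profile $U_*$ within $e^{-c\sqrt\omega}$ of $U$ in $H^1$, with the following property. If $\delta=\|\Phi(0)-U_*(0)\|_{H^1}\le e^{-c\sqrt\omega}$, then*

$$
\sqrt{N_{\rm out}(t)}=\sqrt{\Gamma t}\,\Big[1+o(1)+O\Big(\frac{\ln t}{\sqrt\omega}\Big)\Big]+O(\delta), \tag{17}
$$

*uniformly for $1\le t\le e^{c\sqrt\omega/20}$.*

For $\delta=0$, it follows that $N_{\rm out}\sim\Gamma t$ whenever $\ln t=o(\sqrt\omega)$. If $c$ is small enough, $\Gamma t/2\le N_{\rm out}\le2\Gamma t$ on the whole interval. A change of the initial state that is small compared with $\sqrt{\Gamma t}$ cannot suppress this emission.

### A. The profile up to the resonant momentum

Put $e_\pm=(1,\pm1)^T/\sqrt2$. We have $|\partial_x|\varphi||\le|\varphi_x|$ and $\sigma_x\ge-1$. The averaged minimization therefore reduces to the scalar one, and $\mathcal G_N$ consists of the translations and phase rotations of $\frac N2\,\mathrm{sech}(Nx/2)\,e_-$.

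Averaging Eq. (6) gives $\mu=\Omega_0+\eta^2/2$ with $\eta=N/2+o(1)$. We rescale $x$, $t$ and $\Phi$ so that $\eta=1$. All estimates are locally uniform in the rescaled parameters. Set

$$
Q=\mathrm{sech}\,x,\qquad p^2=2\omega-4\Omega_0-1,\qquad M=\tfrac12\ln\ln\omega,\qquad\Lambda_*=p-M,
$$

and let $\Pi_*$ project onto $|k|\le\Lambda_*$.

We seek $U_*=Qe_-+w$, where $w=\alpha e_-+Be_+$ is periodic and $\Pi_*w=w$. In these components,

$$
Se_\mp=e^{\pm i\chi\sin\theta}e_\pm,\qquad
V_Qw=\big(Q^2(2\alpha+\bar\alpha),\,Q^2B\big),\qquad
\mathcal L=\tfrac12(D^2+1)+\mathrm{diag}(0,2\Omega_0)-V_Q .
$$

Let $\mathcal N(w)=\nabla W(Qe_-+w)-Q^3e_--V_Qw$ collect the quadratic and cubic terms. We solve

$$
(i\partial_t-\Pi_*\mathcal L)w=k_LSDw+\Pi_*\big[k_LSDQe_--\mathcal N(w)\big]. \tag{18}
$$

Write periodic functions as $f=\sum_nf_ne^{-in\omega t}$. We work in the class where all $\hat f_n(k)$ are real, which Eq. (18) preserves. Their size is measured by

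$$
Y_f(k)=e^{\pi k/2}\max_\pm\sum_n|\hat f_n(\pm k)|,\qquad k\ge0,
$$

where the moduli of the two components are added.

The transforms of the soliton and its density satisfy

$$
\hat Q=\pi\,\mathrm{sech}\frac{\pi k}2,\qquad
\frac{e^{\pi k/2}}{2\pi}\widehat{Q^2}(k)=\frac k{1-e^{-\pi k}}=k_++O(e^{-2|k|}),
$$

where $k_+=\max(k,0)$. For a scalar function with $\hat f(k)=e^{-\pi|k|/2}y(k)$, it follows that, for $k\ge0$,

$$
e^{\pi k/2}\widehat{Q^2f}(k)=\int_0^k(k-k')y(k')\,dk'
+O\Big(\int_0^\infty\big[e^{-2|k-k'|}+\langle k\rangle e^{-2k'}\big]Y_f(k')\,dk'\Big). \tag{19}
$$

The corresponding upper bound on $Y_{V_Qf}$ has the main term $3\int_0^k(k-k')Y_f(k')\,dk'$. Finally, put $\lambda(k)=p/(p-k)$ for $0\le k\le\Lambda_*$.

**Lemma 4.** *Within this class, the equation $(i\partial_t-\Pi_*\mathcal L)f=F$ for functions supported in $|k|\le\Lambda_*$ is uniquely solvable, with the following bounds.*

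*(a) If $F$ has zero time mean and $Y_F\le\langle k\rangle^j$, with $j=0$ or $1$, then $Y_f\le C\langle k\rangle^j\lambda/\omega$.*

*(b) If $F$ is independent of time and $Y_F\le\langle k\rangle^{13/4}$, then $Y_f\le C\langle k\rangle^{5/4}$.*

*Proof.* (a) For $n\ne0$, the denominators $n\omega-\frac12(k^2+1)$ and $n\omega-\frac12(k^2+1)-2\Omega_0$ have modulus at least $\omega/(C\lambda)$. Use the weight $\langle k\rangle^je^{Ak/p}\lambda/\omega$ for $Y_f$, with $A$ a constant.

Since $(k-k')\lambda(k')\le p$, the main term of Eq. (19) is at most $(C/A)\langle k\rangle^je^{Ak/p}$. The error term is at most $C_A\langle k\rangle^j/p$. For large fixed $A$, the potential is therefore a small perturbation, and its Neumann series converges.

(b) On $(\mathrm{Re}\,\alpha,\mathrm{Im}\,\alpha,B)$ we have $\mathcal L=L_+\oplus L_-\oplus(L_-+2\Omega_0)$, where

$$
L_+=\tfrac12(D^2+1)-3Q^2,\qquad L_-=\tfrac12(D^2+1)-Q^2\ge0 .
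$$

Zero is an isolated eigenvalue of $\mathcal L$, with kernel spanned by $Q_xe_-$ and $iQe_-$ [19]. Both vectors are orthogonal to our class. Since $\|(1-\Pi_*)V_Qf\|\le C\|f\|_{H^1}/\Lambda_*$, the self-adjoint projected operator is invertible, and $\|f\|_{H^1}\le C$.

The equation then bounds $Y_f$ on any fixed interval. Let $Z=\sup Y_f/\langle k\rangle^{5/4}$, which is finite. As $k\to\infty$, Eq. (19) gives

$$
\frac{Y_f(k)}{\langle k\rangle^{5/4}}\le C+\Big[\frac6{(9/4)(13/4)}+O(k^{-1})\Big]Z .
$$

The constant in brackets is $96/117<1$, so $Z\le C$. ∎

Write $w=w_0+w_{\rm osc}$, with $w_0$ the time mean. We look for a solution with

$$
Y_{w_{\rm osc}}\le C\langle k\rangle\lambda/\omega,\qquad Y_{w_0}\le C\langle k\rangle^{5/4}/\omega. \tag{20}
$$

Let $\|w\|_{\rm osc}$ and $\|w\|_0$ be the best constants in these two bounds.

To estimate $\mathcal N(w)$, note that $k=k_1+k_2+k_3$ implies

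$$
|k_1|+|k_2|+|k_3|-|k|\ge\tfrac12\sum_{j=1}^2(|k_j|-|k|)_+ .
$$

Thus a triple product has size at most $C\,\Xi_1\Xi_2\sup Y_3$, where

$$
\Xi_j(k)=\int_0^\infty e^{-\pi(k'-k)_+/4}\,Y_j(k')\,dk' .
$$

Under Eq. (20), $Y_w\le C$ and $\Xi_w\le C\min(\langle k\rangle,p)^{9/4}/\omega$. Since $Y_Q\le2\pi$, we obtain

$$
Y_{\mathcal N(w)}\le C\min(\langle k\rangle,p)^{9/2}/\omega^2, \tag{21}
$$

together with the corresponding Lipschitz bound.

The remaining sources in Eq. (18) are bounded as follows, using $\sum|J_n(\chi)|<\infty$ and $\lambda\le C\langle k\rangle$.

- The term $k_LSDQe_-$ has zero mean and size $O(\langle k\rangle)$.
- The oscillating part of $k_LSDw$ has size at most $C\langle k\rangle\big(\|w\|_{\rm osc}/M+p^{-3/4}\|w\|_0\big)$.
- The mean of $k_LSDw$ has size at most $C\langle k\rangle^3\|w\|_{\rm osc}/\omega$. It contains no $w_0$, because $J_0(\chi)=0$.

By Lemma 4, the iteration $w\mapsto w'$ for Eq. (18) satisfies, on bounded sets,

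$$
\|w'\|_{\rm osc}\le C+o(1)\big(\|w\|_{\rm osc}+\|w\|_0\big),\qquad
\|w'\|_0\le C\|w\|_{\rm osc}+o(1)\big(\|w\|_{\rm osc}+\|w\|_0\big).
$$

The same bounds hold for differences, without the additive constant. The iteration is therefore a contraction on a fixed ball in the norm $\|w\|_{\rm osc}+\|w\|_0/(4C)$. This gives a solution satisfying Eq. (20). In particular, $\|w\|_{H^1}=O(1/\omega)$.

### B. The source at resonance

The profile solves $i\partial_tU_*=(h+\mu)U_*-\nabla W(U_*)-R$, with

$$
R=(1-\Pi_*)\big[k_LSDQe_--V_Qw-\mathcal N(w)\big].
$$

Equations (19)–(21) give

$$
Y_R(k)\le Cp^{5/4}\langle k-\Lambda_*\rangle\qquad(k>\Lambda_*). \tag{22}
$$

We need the harmonic $R_1$ more precisely near $|k|=p$. Put $s=-2\pi k_LJ_1(\chi)$. Keeping only the main terms in the equation for $B_1$, with $\hat B_1(k)\approx\mathrm{sgn}(k)e^{-\pi|k|/2}y(|k|)$, gives

$$
\tfrac12(p^2-k^2)\,y(k)+\int_0^k(k-k')y(k')\,dk'=sk. \tag{23}
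$$

Its solution is $y=I''$, where

$$
I(k)=sk-\frac s{4p}I_2(k),\qquad I_2(k)=2pk+(p^2-k^2)\ln\frac{p+k}{p-k}.
$$

Indeed, $I(0)=I'(0)=0$ and $\frac12(p^2-k^2)I_2''+I_2=0$. Differentiation also shows that $|y|\le Ck\lambda/\omega$.

To justify this approximation, restrict it to $|k|\le\Lambda_*$ and subtract it from $B_1$. The difference solves the equation of Lemma 4(a) with three kinds of source.

- Replacing $\hat Q$ by $2\pi e^{-\pi|k|/2}$ contributes a source of size $O(1)$.
- The error term in Eq. (19) contributes $O(1)$.
- The terms $k_LSDw$ and $\mathcal N(w)$ contribute $O(p/M)$.

The case $j=0$ bounds the size of the difference by $Cp\lambda/(M\omega)$. The oscillating part of $\alpha$ has only the third kind of source and obeys the same bound. By Eq. (19), these corrections contribute $O(p/M)=o(p)$ to $e^{\pi|k|/2}\hat R_1$ for $||k|-p|\le1$. The direct contribution of $\mathcal N(w)$ is $O(p^{1/2})$.

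For $|k-p|\le1$, the main contribution is

$$
sk-\int_0^{\Lambda_*}(k-k')y(k')\,dk'
=\frac s{4p}\big[I_2(\Lambda_*)+(k-\Lambda_*)I_2'(\Lambda_*)\big]
=\frac{sp}2+O(M\ln p).
$$

Negative momenta are treated in the same way. Consequently,

$$
\hat R_1(k)=\mathrm{sgn}(k)\,\frac{sp}2\,e^{-\pi|k|/2}\,[e_++o(1)],\qquad||k|-p|\le1. \tag{24}
$$

The soliton's own potential halves the bare amplitude $sp$. A golden rule based on plane waves would therefore overestimate the rate by a factor of four.

### C. Identification of the two profiles

Both $U$ and $U_*$ approach the orbit of $Qe_-$. By the implicit function theorem, we can translate and rotate $U$ so that the time mean $d_0$ of $d=U-\Pi U_*$ is orthogonal to $Q_xe_-$ and $iQe_-$.

Put $\rho=\sup_t\|d\|_{H^1}$. By Eqs. (11) and (20), for some $c'>0$,

$$
id_t=\Pi\mathcal Ld+k_LSDd+f,\qquad\|f\|_{H^1}\le o(1)\rho+Ce^{-c'\sqrt\omega}.
$$

Integration over one period gives $\|d-d_0\|_{H^1}\le(Ca+o(1))\rho+Ce^{-c'\sqrt\omega}$.

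Since $S$ has zero mean, averaging the equation gives the same bound for $\|\Pi\mathcal Ld_0\|$. We also have $\|(1-\Pi)\mathcal Ld_0\|\le C\rho/\Lambda$, and orthogonality gives $\|d_0\|_{H^1}\le C\|\mathcal Ld_0\|$. Therefore

$$
\rho\le(Ca+o(1))\rho+Ce^{-c'\sqrt\omega},
$$

where the constant multiplying $a$ does not depend on $a$. We take $a$ small from the outset. Then, after decreasing $c$,

$$
\sup_t\|U-U_*\|_{H^1}\le e^{-c\sqrt\omega}. \tag{25}
$$

Comparing norms yields $\eta=N/2+O(1/\omega)$ in the original units.

### D. Number of emitted atoms

Let $R'$ be the part of $R$ with $|k|\le1.1p$. We first solve the free problem

$$
i\partial_tr_0=(h+\mu)r_0+R',\qquad r_0(0)=0 .
$$

For $\Lambda_*\le|k|\le1.1p$, the spin Hamiltonian $k_LkS+\Omega_0\sigma_x$ is $O(p)$, while $\tau=O(p^{-2})$. Its propagator has the Floquet form $P(t,k)e^{-ih_F(k)t}$. Both $P-1$ and $\tau\partial_tP$ are $O(1/p)$, so the Fourier coefficients of $P^{\pm1}-1$ have absolute sum $O(1/p)$.

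In the convergent Magnus expansion for $h_F$, the first term is $\Omega_0\sigma_x$. The second-order term containing two factors of $S$ is proportional to $\sum_{n\ne0}J_n^2(\chi)/n=0$. All other terms sum to $O(1/p)$. Differentiating the period map also gives $\|\partial_kh_F\|\le C$.

The quasienergies of $h+\mu$ and their projectors are therefore

$$
E_\pm=\tfrac12k^2+\mu\pm\Omega_0+O(1/p),\qquad E_\pm'=k+O(1),\qquad P_\pm=e_\pm e_\pm^\dagger+O(1/p).
$$

If $\tilde R_n$ are the harmonics of $P^{-1}\hat R'$, then

$$
\hat r_0=P\sum_{n,\pm}P_\pm\tilde R_n\,\frac{e^{-in\omega t}-e^{-iE_\pm t}}{n\omega-E_\pm}. \tag{26}
$$

For $n\ne1$ the denominators have modulus at least $\omega/2$. For $n=1$ they vanish at $|k|=p+O(1/p)$. By Eq. (22), $\tilde R_1$ also has the form (24) near these points.

Put $\mathcal A=\frac12|s|pe^{-\pi p/2}$, and recall that $\int4\sin^2(Et/2)E^{-2}dE=2\pi t$. Each of the two windows $||k|-p|\le p^{-1/2}$ then contributes $\mathcal A^2t\,[1+o(1)]/p$ to $\|r_0\|^2$, uniformly for $t\ge1$. By Eqs. (22) and (24), all other momenta and harmonics contribute $o(\mathcal A^2/p)$. Thus

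$$
\|r_0(t)\|^2=\Gamma_*t\,[1+o(1)],\qquad\Gamma_*=\frac{2\mathcal A^2}p=2\pi^2k_L^2J_1^2(\chi)\,p\,e^{-\pi p}. \tag{27}
$$

The fraction in Eq. (26) is bounded by $\min(t,2/|n\omega-E_\pm|)$. Integrating $|\hat r_0|$ over $k$ gives

$$
\sup_{t'\le t}\|r_0(t')\|_\infty\le C\,\frac{\mathcal A}p\,(\ln t+p^{1/3}). \tag{28}
$$

It remains to compare $r_0$ with the true deviation $r=e^{-i\mu t}\Phi-U_*$. By Eq. (25),

$$
ir_t=(h+\mu)r-Vr+R+f,\qquad\|f\|_{H^1}\le C\big(e^{-c\sqrt\omega}\|r\|_{H^1}+\|r\|_{H^1}^2\big).
$$

Equation (22) gives $\|R\|_{H^1}\le\omega\sqrt{\Gamma_*}$. For small $c$ and $t\le e^{c\sqrt\omega/20}$, Lemma 3 and the continuity argument of Section III D give

$$
\sup_{t'\le t}\|r\|_{H^1}\le(\omega t)^6\big(\delta+\sqrt{\Gamma_*}\big).
$$

Now apply Lemma 2 to $r-r_0$, with localized force $F=-Vr_0$ and remaining force $R-R'+f$. The latter force and the last term of Eq. (13) contribute $o(\delta+\sqrt{\Gamma_*})$. Moreover, $\|F/g\|\le C\|r_0\|_\infty$, and $\Lambda$ is comparable to $p$. Equation (28) therefore yields

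$$
\|(1-\Pi)(r-r_0)\|\le C\delta+\sqrt{\Gamma_*t}\,\Big[o(1)+C\,\frac{\ln t}p\Big]. \tag{29}
$$

The two resonant windows lie inside the region that defines $N_{\rm out}$. In that region $\hat w=0$, and the tail of $Q$ has norm $O(e^{-\pi p/2})=o(\sqrt{\Gamma_*})$. The rotation from $\psi$ to $\Phi$ does not change the momentum density. Equations (27) and (29) thus prove Eq. (17) with $\Gamma_*$ in place of $\Gamma$.

In the original units,

$$
\Gamma_*=2\pi^2k_L^2J_1^2(\chi)\,p\,e^{-\pi p/\eta},\qquad p^2=2\omega-4\Omega_0-\eta^2 .
$$

Since $\eta=N/2+O(1/\omega)$, we have $\Gamma_*=\Gamma[1+o(1)]$. This proves Theorem 2. ∎

## V. CONCLUSIONS

We have shown that the soliton description of a rapidly modulated BEC with SOC remains valid for times $\exp(c\sqrt\omega)$. The result covers all attractive interaction parameters, arbitrary continuous waveforms and resonant driving. At a zero of $J_0$ with equal interactions, the soliton nevertheless emits atoms with momenta near $\pm\sqrt{2\omega}$, at the rate given in Eq. (16).

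The results are asymptotic in $\omega$. We have not computed a numerical threshold frequency or optimized $c$. The exponentially long interval requires an initial state exponentially close to the dressed profile, and Eq. (5) gives shorter intervals for larger errors. Theorem 2 covers a period in which only a small fraction of the atoms is lost, so identifying $N/\Gamma$ with the total lifetime is an extrapolation.

With that reservation, Eq. (16) gives a quantitative counterpart of the empirical frequency limit of Ref. [5]. To lose at most a fraction $\epsilon$ of the atoms during a time $t$, one needs

$$
\sqrt{2\omega}\gtrsim\frac N{2\pi}\ln\frac{2\pi^2k_L^2J_1^2(\chi)\sqrt{2\omega}\,t}{\epsilon N}.
$$

The required frequency is set by the inverse square of the soliton width and grows only as the squared logarithm of the holding time. The emitted atoms form two narrow momentum peaks, which could be sought in time-of-flight images.
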